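\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Is}{\mathrm{Is}}
\newcommand{\hg}{\hat\gamma}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fP}{\mathfrak{P}}

\begin{document}
\title{The overlap in the 2-spin spherical SK model at all temperatures, and in the Ising model past the critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the limiting Gibbs distribution of the overlap in the spherical SK model for arbitrary inverse temperatures $\beta_N$, with Wigner disorder having more than four moments. The central limit theorem holds if and only if $N^{1/3}(1-\beta_N)\to\infty$, and we obtain its optimal rate. For Gaussian disorder, we prove the same limit laws for Ising spins whenever $\beta_N\le 1+o(N^{-2/9})$. This range contains the whole critical window. It also passes the scale $N^{-1/4}$, at which we show that the partition functions of the two models separate.
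\end{abstract}

\section{Introduction}
Let $W$ be a real symmetric $N\times N$ random matrix. We assume either that $W$ is a GOE matrix, with $\E W_{ij}^2=(1+\delta_{ij})/N$, or that the variables $\sqrt N W_{ij}$, $i\le j$, are independent copies of a fixed variable with mean $0$, variance $1$ and a finite moment of some order greater than $4$. The spherical Sherrington--Kirkpatrick (SK) model \cite{KTJ} is defined by
\[
H(\sigma)=\tfrac12\,\sigma\cdot W\sigma,\qquad Z=\int_{|\sigma|^2=N}e^{\beta H(\sigma)}\,\dd\sigma,
\]
where $\dd\sigma$ is the uniform probability measure. We write $\langle\cdot\rangle$ for the average over independent samples $\sigma,\sigma'$ from the Gibbs measure $Z^{-1}e^{\beta H}\dd\sigma$. Replacing the sphere by $\{\pm1\}^N$ gives the Ising model, with $Z^{\Is}$ and $\langle\cdot\rangle^{\Is}$. The \emph{overlap} is $R=\sigma\cdot\sigma'/N$, and its \emph{quenched law} is its law given $W$. The critical point is $\beta=1$. We let $\beta=\beta_N>0$ vary with $N$, and set
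\[
b_N=N^{1/3}(\beta-1),\qquad q=(1-1/\beta)_+ .
\]
Our starting point is the following result.

\begin{theorem*}[Nguyen and Sosoe \cite{NS}]
For Gaussian disorder and $b_N=-cN^{\tau}$, $0<\tau<1/3$, the quenched Laplace transform of $\sqrt{N(1-\beta^2)}\,R$ is that of a centered Gaussian up to an error $O(N^{-c(\tau)})$, for some $c(\tau)>0$, outside an event of superpolynomially small probability.
\end{theorem*}

We remove the restriction on the temperature. To describe the limits, let $\chi_1<\chi_2<\cdots$ be the reflected Airy$_1$ point process and $\Delta_j=\chi_j-\chi_1$. By Lemma \ref{lem:edge}, the limit
\begin{equation}\label{eq:Xi}
\Xi=\lim_{y\to\infty}F_y(\Delta),\qquad F_y(\Delta)=\sum_{j\ge2}\frac{y^2}{\Delta_j(\Delta_j^2+y^2)}-\sqrt{y/2},
\end{equation}
exists in probability. Given $\chi$, take independent standard Gaussians $g_j,g_j'$ and an independent uniform sign $\varepsilon$, and put
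\begin{equation}\label{eq:SV}
S=\Xi+\sum_{j\ge2}\frac{g_j^2-1}{\Delta_j},\qquad S'=\Xi+\sum_{j\ge2}\frac{(g_j')^2-1}{\Delta_j},\qquad V=\sum_{j\ge2}\frac{g_jg_j'}{\Delta_j}.
\end{equation}
For $b\in\mathbb R$, let $\fP_b$ be the law of $\varepsilon\sqrt{(b-S)(b-S')}+V$ after the Gaussian measure is reweighted by a density proportional to $(b-S)_+^{-1/2}(b-S')_+^{-1/2}$. Here $x_+^{-1/2}=0$ for $x\le0$. Let $\fP_\infty$ be the law of $-S$, without reweighting. These are random probability measures, determined by $\chi$. Convergence of random measures refers to the weak topology.

\begin{theorem}\label{thm:main}
The following holds for the spherical model.
\begin{enumerate}
\item[(i)] Suppose $b_N\to-\infty$, and let $n=N(1-\beta^2)^3$. For every $t\in\mathbb R$, the sequence
\begin{equation}\label{eq:rate}
n\Big(e^{-t^2/2}\big\langle e^{t\sqrt{N(1-\beta^2)}\,R}\big\rangle-1\Big)
\end{equation}
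is tight. For the GOE and $\beta\to1$, it converges in distribution to $t^2\cN(-1,3)$.
\item[(ii)] If $b_N\to b\in\mathbb R$, the quenched law of $N^{1/3}R$ converges in distribution to $\fP_b$. Almost surely, $\fP_b$ is neither a point mass nor Gaussian.
\item[(iii)] If $b_N\to+\infty$, the quenched law of $\beta N^{1/3}(|R|-q)$ converges in distribution to $\fP_\infty$.
\end{enumerate}
In particular, there are constants $c_N$ such that the quenched law of $c_NR$ tends to $\cN(0,1)$ in probability if and only if $b_N\to-\infty$.
\end{theorem}

\begin{theorem}\label{thm:ising}
Let $W$ be a GOE matrix and $\beta\le1+o(N^{-2/9})$. Then (ii) and (iii) hold for the Ising model, and in case (i) its quenched law of $\sqrt{N(1-\beta^2)}\,R$ tends to $\cN(0,1)$ in probability. Moreover, if $v$ is a unit eigenvector for the largest eigenvalue of $W$,
\begin{equation}\label{eq:ratio}
\log\frac{Z^{\Is}}{Z}+\frac{q^2}{12}\sum_{i=1}^N(N^2v_i^4-3)+\frac{Nq^4}{12}\longrightarrow0\quad\text{in probability.}
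\end{equation}
For $\beta=1+cN^{-1/4}$ with $c>0$, it follows that $\log(Z^{\Is}/Z)\to\cN(-c^4/12,\,c^4/6)$ in distribution.
\end{theorem}

\paragraph{Remarks}
\begin{enumerate}
\item Every sequence $\beta_N$ has a subsequence in one of the three cases. We allow $\beta_N\to0$ and $\beta_N\to\infty$. The sign of $R$ is uniform and independent of $|R|$, so (iii) describes $R$ itself.
\item The limit of \eqref{eq:rate} shows that the rate $1/n$ is optimal.
\item Our statements hold in probability or in distribution over $W$. We do not reprove the probability bound of \cite{NS}, and we do not address disorder averages of moments.
\end{enumerate}

\subsection{Discussion}
The closest work is that of Du and Huang \cite{DH2}, who found the quenched limit law in both models at $\beta=1$ for the GOE. Pei \cite{Pei} transfers their Ising result to other disorder. Du and Huang also formulate the limit for $b_N\to b$, as a conditioned Gaussian sequence, and note that their spherical proof can be adapted to it. For Ising spins they leave this as an expectation, pointing out that their comparison does not work for $b>0$. Theorem \ref{thm:ising} shows that the two models have the same limit for all $b$, in the weak topology where they use a Wasserstein distance. It also reaches the low temperature regime (iii). The Gaussian regime for Ising spins is due to Talagrand \cite[Section 11.7]{T}.

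For fixed $\beta>1$, Landon and Sosoe \cite{LS} found the fluctuations of $\langle R^2\rangle$ and $\langle|R|\rangle$ in the spherical model. They introduced $\Xi$, with a sharp cutoff in place of \eqref{eq:Xi}. Related low temperature expansions, including an external field, appear in \cite{BCLW,LS2}. Part (iii) gives the entire quenched law, up to the edge of the critical window.

The relation $Z^{\Is}/Z\to1$ was proved at $\beta=1$ in \cite{DH1}. Cheng, Liu, Shao and Xu \cite{CLSX} proved it for $cN^{-1/3}\sqrt{\log N}\le\beta-1=o(N^{-1/4})$. By \eqref{eq:ratio}, their exponent $1/4$ is sharp, and the agreement of the overlap laws survives beyond it. We do not claim that our exponent $2/9$ is sharp. The temperature at which (iii) ceases to hold for Ising spins remains to be found.

\subsection{Outline of the proof}
For (i), we expand the double integral of \cite{NS} around its saddle point. A local law without factors of $N^\epsilon$ gives the full range and the rate. For (ii) and (iii), we eliminate the coordinate along $v$. The remaining coordinates are independent Gaussians with one explicit weight, and both limits can be read off.

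For Theorem \ref{thm:ising}, we use two ideas from \cite{DH1,DH2}: averaging over the eigenvectors turns the cube into the sphere, and a positive definite kernel reduces the comparison to two replicas. The resulting second moment contains a factor $e^{Nq^4/6}$. We show that this factor comes from the single statistic $\sum_iv_i^4$, and remove it by reweighting, in the spirit of small subgraph conditioning.

\section{Notation and inputs from random matrix theory}
We write $X_N=O_\PP(a_N)$ if $X_N/a_N$ is tight, and $o_\PP(a_N)$ if it tends to $0$ in probability. Estimates are for large $N$. Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $W$, and
\[
M_k(z)=\frac1N\sum_j\frac1{(z-\lambda_j)^k},\qquad m_k(z)=\int_{-2}^2\frac{\sqrt{4-x^2}}{2\pi(z-x)^k}\,\dd x .
\]
Thus $m_1(z)=(z-\sqrt{z^2-4})/2$. The following two facts apply to both $W$ and $-W$.

\begin{proposition}\label{prop:rmt}
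(a) For each $k$, $(N^{2/3}(2-\lambda_j))_{j\le k}\to(\chi_j)_{j\le k}$ in distribution.

(b) For $z=E\pm i\eta$ with $N^{-2/3}\le\eta\le3$ and $|E|\le2+\eta$, we have $\E|M_1(z)-m_1(z)|\le C/(N\eta)$.
\end{proposition}
\begin{proof}
Part (a) is edge universality \cite{LY}. For i.i.d.\ entries, (b) is \cite[Theorem 1.1]{GNT}. The GOE has a different diagonal, so we give the standard loop equation argument for it. Take $\Im z>0$, and let $s_j=(z-\lambda_j)^{-1}$, $P=M_1^2-zM_1+1$ and $U=|2M_1-z|$. Integration by parts against the eigenvalue density
\begin{equation}\label{eq:goe}
p(\lambda)\propto\prod_{i<j}|\lambda_i-\lambda_j|\,e^{-N\sum_j\lambda_j^2/4}
\end{equation}
gives $\E[\bar P(N^2P+\sum s_j^2)+2\sum s_j\partial_j\bar P]=0$. We have $|\partial_jP|=U|s_j|^2/N$ and $\sum|s_j|^2=N|\Im M_1|/\eta\le NU/\eta$. Hence $\|P\|_2\le C\|U\|_2/(N\eta)$. Since $U^2\le|z^2-4|+4|P|$ and $|z^2-4|\ge\eta\ge(N\eta)^{-2}$, this yields $\|P\|_2\le C|z^2-4|^{1/2}/(N\eta)$. Finally, $P=(M_1-m_1)(M_1-1/m_1)$, and $|M_1-1/m_1|\ge\Im(1/m_1)\ge c|z^2-4|^{1/2}$ in the given domain.
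\end{proof}

Put $\Delta_j^N=N^{2/3}(\lambda_1-\lambda_j)$, with $\Delta_j^N=\infty$ for $j>N$, and
\[
\Xi_N=\sum_{j\ge2}\frac1{\Delta_j^N}-N^{1/3},\qquad K_N=\sup_{j\ge2}\frac{j^{2/3}}{\Delta_j^N}.
\]

\begin{lemma}\label{lem:edge}
The sequence $K_N$ is tight, the limit \eqref{eq:Xi} exists, and $\sum_{j\ge2}1/\Delta_j=\infty$ almost surely. Moreover, $(\Delta^N,\Xi_N)\to(\Delta,\Xi)$ in distribution for the product topology.
\end{lemma}
\begin{proof}
Let $d_j=N^{2/3}(2-\lambda_j)$. Proposition \ref{prop:rmt}(b) at $2+iyN^{-2/3}$, for $1\le y\le N^{2/3}$, gives
\begin{equation}\label{eq:edge}
\sum_j\frac1{d_j+iy}=N^{1/3}-\sqrt{iy}+O(yN^{-1/3})+\mathcal R(y),\qquad\E|\mathcal R(y)|\le C/y .
\end{equation}
Taking imaginary parts, $\#\{j:|d_j|\le y\}\le Cy^{3/2}+2y|\mathcal R(y)|$. For $y>N^{2/3}$ this count is trivially at most $y^{3/2}$. Summing the errors over dyadic $y$ shows that $\sup_{y\ge1}y^{-3/2}\#\{j:|d_j|\le y\}$ has bounded expectation. Take $y=1+|d_1|+\Delta_j^N$, for which the count is at least $j$. As $d_1$ and $1/\Delta_2^N$ are tight, so is $K_N$. In particular, $\sup_{j\ge2}j^{2/3}/\Delta_j<\infty$ almost surely.

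For $y\ge2|d_1|$, replacing $d_j$ by $\Delta_j^N$ in \eqref{eq:edge} changes the sum by at most $C|d_1|(y^{-2}+K_N^{3/2}y^{-1/2})$. Since
\[
\Xi_N-F_y(\Delta^N)=\Re\Big(\sum_{j\ge1}\frac1{\Delta_j^N+iy}-N^{1/3}+\sqrt{iy}\Big),
\]
we obtain $\lim_{y\to\infty}\limsup_N\PP(|\Xi_N-F_y(\Delta^N)|>\epsilon)=0$ for all $\epsilon>0$. The $j$th term of $F_y(\Delta^N)$ is at most $y^2K_N^3j^{-2}$. So for fixed $y,y'$, the triple $(\Delta^N,F_y(\Delta^N),F_{y'}(\Delta^N))$ converges in distribution to $(\Delta,F_y(\Delta),F_{y'}(\Delta))$. It follows that $F_y(\Delta)$ is Cauchy in probability, and that $(\Delta^N,\Xi_N)\to(\Delta,\Xi)$. Finally, $\sum_{j\ge2}1/\Delta_j\ge F_y(\Delta)+\sqrt{y/2}\to\infty$.
\end{proof}

\section{Two representation formulas}
Here $W$ is fixed, $N\ge5$ and $\lambda_1>\lambda_2$. We use coordinates in an eigenbasis. The \emph{saddle point} is the unique $\gamma>\lambda_1$ with $M_1(\gamma)=\beta$. Define
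\[
\alpha_j=\frac{(\gamma-\lambda_j)^{-1}}{\sqrt{NM_2(\gamma)}},\qquad\delta=\alpha_1,\qquad A_k=\sum_j\alpha_j^k,\qquad\Lambda=A_1=\beta\sqrt{N/M_2(\gamma)} .
\]
Then $A_2=1$ and $A_k\le\delta^{k-2}$ for $k\ge2$. Let $\varphi(x)=e^{-i\Lambda x/2}\prod_j(1-i\alpha_jx)^{-1/2}$. The first formula is that of \cite{NS}, with the contour in the numerator shifted by a parameter $a$.

\begin{lemma}\label{lem:rep1}
Let $a\ge0$ and $|t|<a+1/\delta$. Then
\begin{equation}\label{eq:rep1}
\langle e^{t\Lambda R}\rangle=\frac{e^{a\Lambda}}{(\int\varphi)^2}\iint e^{-i\Lambda(x+y)/2}\prod_j\big[(1+\alpha_j(a-ix))(1+\alpha_j(a-iy))-t^2\alpha_j^2\big]^{-1/2}\dd x\,\dd y .
\end{equation}
If $\delta\le1/10$ and $h=1+(a+|t|)\delta$, the modulus of the integrand is at most
\begin{equation}\label{eq:mod}
\Big(1+\frac{x^2+y^2}{100h^2}\Big)^{-25}\prod_j\big[(1+a\alpha_j)^2-t^2\alpha_j^2\big]^{-1/2}.
\end{equation}
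\end{lemma}
\begin{proof}
Under the Gibbs measure, $\sqrt{\Lambda/N}\,\sigma$ is a centered Gaussian vector $X$ with covariance $\mathrm{diag}(\alpha_j)$, conditioned on $|X|^2=\Lambda$. For two copies satisfying this constraint,
\[
e^{t\Lambda R}=e^{a\Lambda}e^{tX\cdot X'-a(|X|^2+|X'|^2)/2}.
\]
Weight the Gaussian law by the last factor, and compute the density of $(|X|^2,|X'|^2)$ at $(\Lambda,\Lambda)$ by Fourier inversion. This gives \eqref{eq:rep1}, with square roots continued from $x=y=0$.

The $j$th bracket is $\det(Q_j-i\alpha_j\mathrm{diag}(x,y))$, where $Q_j$ has diagonal entries $1+a\alpha_j$ and off-diagonal entries $-t\alpha_j$. Since $0<Q_j\le h$, the symmetric matrix $Q_j^{-1/2}\mathrm{diag}(x,y)Q_j^{-1/2}$ has Hilbert--Schmidt norm at least $r=\sqrt{x^2+y^2}/h$. So the bracket has modulus at least $(1+\alpha_j^2r^2)^{1/2}\det Q_j$. This justifies the inversion. By concavity of the logarithm, $\log(1+\alpha_j^2r^2)\ge100\alpha_j^2\log(1+r^2/100)$ when $\alpha_j\le1/10$. Summing over $j$ proves \eqref{eq:mod}.
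\end{proof}

Define $S_N,S_N',V_N$ by \eqref{eq:SV}, with $(\Delta^N,\Xi_N)$ in place of $(\Delta,\Xi)$. Write $\E_g$ for expectation over the Gaussians.

\begin{lemma}\label{lem:rep2}
Under the Gibbs measure, $u=\sqrt\beta N^{-1/3}\sigma$ is distributed as
\[
u_1=\pm\sqrt{b_N-S_N},\qquad u_j=g_j/\sqrt{\Delta_j^N}\quad(2\le j\le N),
\]
where the sign is uniform and independent of $g$, and the Gaussian law of $g$ is reweighted by
\[
D_N=(b_N-S_N)_+^{-1/2}\big/\,\E_g(b_N-S_N)_+^{-1/2}.
\]
Consequently, under the weight $D_N(g)D_N(g')$,
\begin{equation}\label{eq:rep2}
\beta N^{1/3}R=\varepsilon\sqrt{(b_N-S_N)(b_N-S_N')}+V_N .
\end{equation}
\end{lemma}
\begin{proof}
The vector $u$ lies on the sphere $|u|^2=N^{1/3}+b_N$, with density proportional to $\exp(-\frac12\sum_{j\ge2}\Delta_j^Nu_j^2)$. On each hemisphere, surface measure is proportional to $|u_1|^{-1}\dd u_2\cdots\dd u_N$. Finally, $\sum_{j\ge2}u_j^2=N^{1/3}+S_N$.
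\end{proof}

\section{Estimates for the saddle point}
In this section $b_N\to-\infty$. Set $\omega=1-\beta^2$, so that $n=N\omega^3\to\infty$, and
\[
\hg=\beta+1/\beta,\qquad\kappa=\hg-2=(1-\beta)^2/\beta\gg N^{-2/3}.
\]
Differentiating $m_1+1/m_1=z$ gives the values at $\hg$:
\begin{equation}\label{eq:mk}
m_1=\beta,\qquad m_2=\frac{\beta^2}\omega,\qquad m_3=\frac{\beta^3}{\omega^3},\qquad m_4=\frac{\beta^4(1+\beta^2)}{\omega^5}.
\end{equation}
In particular, $m_k(\hg)\asymp\omega^3\kappa^{-k}$ for $k=2,3,4$.

\begin{lemma}\label{lem:saddle}
For each $k\ge1$,
\begin{equation}\label{eq:outside}
\sup_{|z-\hg|\le\kappa/4}|M_k(z)-m_k(z)|=O_\PP\big(1/(N\kappa^k)\big).
\end{equation}
Moreover, $\gamma-\hg=O_\PP(\kappa/n)$, $\delta^2=O_\PP(1/n)$, and $M_k(\gamma)/m_k(\hg)=1+O_\PP(1/n)$ for $k=2,3,4$.
\end{lemma}
\begin{proof}
Fix $K\ge1$. Let $\eta=KN^{-2/3}$ and $\mathcal E=\{\|W\|\le2+\eta/2\}$, so that $\liminf_N\PP(\mathcal E)\to1$ as $K\to\infty$. On $\mathcal E$, the function $F(z)=(z^2-4)(M_1(z)-m_1(z))$ is analytic and bounded in $|z|\ge2+\eta$. We claim that
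\begin{equation}\label{eq:F}
\E\,\one_{\mathcal E}|F(z)|\le C_K/N\qquad\text{for }|z|\ge2+\eta .
\end{equation}
By the Poisson formula, it suffices to take $|z|=2+\eta$. If $|\Im z|\ge\eta$, then $|z^2-4|\le C|\Im z|$ and Proposition \ref{prop:rmt}(b) applies. Otherwise $z$ is within $C\eta$ of $z_0=\pm2+i\eta$, and $|z_0-x|\le C|z-x|$ for real $|x|\le2+\eta/2$. Thus $|M_1(z)-M_1(z_0)|\le C|\Im M_1(z_0)|$ on $\mathcal E$, and likewise for $m_1$. Proposition \ref{prop:rmt}(b) at $z_0$ now bounds the left side of \eqref{eq:F} by $C\eta(\sqrt\eta+1/(N\eta))\le C_K/N$.

Cauchy's formula on $|z-\hg|=\kappa/2$ gives \eqref{eq:outside}. For real $z$ within $\kappa/4$ of $\hg$, we have $-m_1'(z)\asymp\omega^3\kappa^{-2}$ and $|m_k'(z)|\le Cm_k(\hg)/\kappa$. Together with \eqref{eq:outside} and $\lambda_1=2+o_\PP(\kappa)$, these give the other claims.
\end{proof}

The next lemma is needed only for the limit of \eqref{eq:rate}. Its proof uses Johansson's change of variables \cite{J}.

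\begin{lemma}[Fluctuation of the variance]\label{lem:var}
For the GOE and $\beta\to1$, we have $n(M_2(\gamma)/m_2(\hg)-1)\to\cN(2,12)$ in distribution.
\end{lemma}
\begin{proof}
Functions without an argument are evaluated at $\hg$. Let $e_k=M_k-m_k$. The mean value theorem and Lemma \ref{lem:saddle} give
\[
\gamma-\hg=(1+o_\PP(1))e_1/m_2,\qquad M_2(\gamma)-M_2=-(2+o_\PP(1))m_3(\gamma-\hg).
\]
By \eqref{eq:mk}, the variable in the lemma is $n(\omega e_2-2e_1/\omega)+o_\PP(1)$. So is the tight sequence
\[
Y_N=n\big((\hg-2M_1)M_2-M_1\big)=n\big(\omega e_2/\beta-(2m_2+1)e_1-2e_1e_2\big).
\]

Fix $c\in\mathbb R$. Let $h=c\omega^3/N$, $s_j=(\hg-\lambda_j)^{-1}$ and $\Phi(\lambda)_j=\lambda_j+hs_j^2$. For $i=1,2$, let $\mathcal E_i$ be the set of spectra with $\hg-\lambda_1\ge\kappa/(2i)$ and $|e_k|\le i\sqrt n/(N\kappa^k)$ for $k\le4$. Both sets have probability tending to one. On $\mathcal E_2$ we have $hs_j^3=O(1/n)$, so $\Phi$ is injective and preserves the ordering. It changes $M_k$ by $O(|h|M_{k+3})=O(1/(N\kappa^k))$, and hence $Y_N$ by $O(1)$. The same estimates for the inverse map show that $\Phi(\mathcal E_2)\supset\mathcal E_1$.

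With $p$ as in \eqref{eq:goe}, we have uniformly on $\mathcal E_2$
\begin{align*}
\log\frac{p(\Phi(\lambda))\det\Phi'(\lambda)}{p(\lambda)}
&=\sum_{i\le j}\log\big(1+hs_is_j(s_i+s_j)\big)-\frac{Nh}2\sum_j\lambda_js_j^2-\frac{Nh^2}4\sum_js_j^4\\
&=-\frac c2Y_N+hNM_3-\frac{h^2N^2}2(M_2M_4+M_3^2)+o(1)\\
&=-\frac c2Y_N+c-\frac32c^2+o(1).
\end{align*}
Integrate the exponential over $\mathcal E_2\cap\{|Y_N|\le K\}$ against $p$. The result is the probability of the image of this set, which lies between $\PP(\mathcal E_1\cap\{|Y_N|\le K-C\})$ and $1$. Let $N\to\infty$ and then $K\to\infty$. Every limit point $Y$ satisfies $\E e^{-cY/2}=e^{-c+3c^2/2}$ for all $c$, so it has law $\cN(2,12)$.
\end{proof}

\section{Approximation of the overlap distribution}
\subsection{Expansion near the saddle point}
\begin{proposition}\label{prop:exp}
Uniformly for bounded $t$ and sufficiently small $\delta$, we have $\int\varphi=2\sqrt\pi+O(\delta^2)$ and
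\[
e^{-t^2/2}\langle e^{t\Lambda R}\rangle=1+2t^2(A_3^2-A_4)+\tfrac14t^4(A_4-2A_3^2)+O(\delta^3).
\]
\end{proposition}
\begin{proof}
For $a=0$, the integrand in \eqref{eq:rep1} is $\varphi(x)\varphi(y)e^{\Psi}$, where
\[
\Psi=-\frac12\sum_j\log\Big(1-\frac{t^2\alpha_j^2}{(1-i\alpha_jx)(1-i\alpha_jy)}\Big)
\]
is bounded on $\mathbb R^2$. By Taylor's formula, up to an error $O(\delta^3(1+|x|+|y|)^3)$,
\begin{equation}\label{eq:taylor}
e^{\Psi-t^2/2}=1+\frac{t^2}2\big(iA_3(x+y)-A_4(x^2+xy+y^2)\big)+\frac{t^4}4A_4-\frac{t^4}8A_3^2(x+y)^2 .
\end{equation}
For $|x|\le\delta^{-1/4}$ we have $\varphi(x)=e^{-x^2/4}\big(1-iA_3x^3/6+O(\delta^2(1+x^6))\big)$. For all $x$, \eqref{eq:mod} gives $|\varphi(x)|\le(1+x^2/100)^{-25}$. Therefore $\int\varphi=2\sqrt\pi+O(\delta^2)$ and
\[
\frac{\int x\varphi}{\int\varphi}=-2iA_3+O(\delta^2),\qquad\frac{\int x^2\varphi}{\int\varphi}=2+O(\delta^2).
\]
Now integrate \eqref{eq:taylor} against $\varphi(x)\varphi(y)$.
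\end{proof}

\subsection{Critical and low temperatures}\label{sec:regular}
Suppose we are in one of the cases (i)--(iii). Call a deterministic sequence of spectra \emph{regular} if
\begin{itemize}
\item $\|W\|$ and $K_N$ are bounded for large $N$;
\item $(\Delta^N,\Xi_N)$ converges to a finite limit $(\Delta,\Xi)$ with $\sum_{j\ge2}1/\Delta_j=\infty$;
\item in case (i), $(\gamma-\lambda_1)/\kappa\to1$ and $M_2(\gamma)/m_2(\hg)\to1$, so that $\delta\to0$.
\end{itemize}
By Lemmas \ref{lem:edge} and \ref{lem:saddle} and Skorokhod's theorem, every subsequence has a further subsequence along which the spectra can be coupled to be almost surely regular, with $(\Delta,\Xi)$ distributed as in the introduction. It therefore suffices to prove limit theorems along regular sequences. Constants may depend on the sequence.

\begin{proposition}\label{prop:limit}
Along a regular sequence, the quenched laws in (ii) and (iii) converge weakly to $\fP_b$ and $\fP_\infty$. In both cases $\E_gD_N^{3/2}\le C$.
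\end{proposition}
\begin{proof}
The coefficients $(1/\Delta_j^N)_{j\ge2}$ converge in $\ell^2$. Hence $S_N\to S$ and $V_N\to V$ in $L^2$, and for some $c>0$,
\begin{equation}\label{eq:expmom}
\E_ge^{c|S_N|}+\E_ge^{c|V_N|}\le C .
\end{equation}
The variable $g_2^2/\Delta_2^N+g_3^2/\Delta_3^N$ has density at most $(\Delta_2^N\Delta_3^N)^{1/2}/2$. So $S_N$ and $S$ have uniformly bounded densities, and $(b_N-S_N)_+^{-1/2}$ is bounded in $L^{7/4}$.

In case (ii), this weight therefore converges in $L^1$ to $(b-S)_+^{-1/2}$. The limit has positive mean. Indeed, choose $k$ with $\Xi-\sum_{j=2}^k1/\Delta_j<b-1$. With positive probability, $\sum_{j=2}^kg_j^2/\Delta_j<1$ and the centered sum over $j>k$ is nonpositive, and then $S<b$. We can now pass to the limit in \eqref{eq:rep2}.

In case (iii), $\sqrt{b_N}(b_N-S_N)_+^{-1/2}\to1$ in probability. This variable is at most $\sqrt2$ outside the event $\{S_N>b_N/2\}$, which has probability at most $Ce^{-cb_N/2}$. By H\"older's inequality and the $L^{7/4}$ bound, it is bounded in $L^{3/2}$. Thus $D_N\to1$ in $L^1$. By \eqref{eq:rep2} and $b_N=\beta N^{1/3}q$, the variable $\beta N^{1/3}(|R|-q)$ converges in law to
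\[
-\frac{S+S'}2+\varepsilon V=-\Xi-\sum_{j\ge2}\frac{(g_j-\varepsilon g_j')^2/2-1}{\Delta_j},
\]
which is distributed as $-S$.
\end{proof}

\subsection{Control of large overlaps}
\begin{proposition}\label{prop:tail}
Along a regular sequence, in all three cases, for $\theta,x\ge0$,
\[
\big\langle e^{\theta N^{1/3}(|R|-q)}\big\rangle\le Ce^{C\theta^{3/2}},\qquad\langle\one\{|R|\ge q+x\}\rangle\le Ce^{-cNx^3}.
\]
\end{proposition}
\begin{proof}
The second bound follows from the first by Markov's inequality. By symmetry, we may replace $|R|$ by $R$ in the first. The increasing function $\phi(x)=x-\frac12\log(1+2x)$ is at most $\min(x,x^2)$ for $x\ge0$, so
\begin{equation}\label{eq:sum}
\sum_{j\ge1}\phi(\theta j^{-2/3})\le C\theta^{3/2}.
\end{equation}

In case (i), apply Lemma \ref{lem:rep1} with $a=t=\theta N^{1/3}/\Lambda$ to get
\[
\langle e^{\theta N^{1/3}R}\rangle\le C(1+2t\alpha_1)^2\exp\sum_j\phi(t\alpha_j),\qquad t\alpha_j=\frac{\theta}{\beta N^{2/3}(\gamma-\lambda_j)}.
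\]
The last denominator is at least $b_N^2/2+\beta\Delta_j^N\ge cj^{2/3}$. For $\beta\ge1/2$ this uses the bound on $K_N$, and otherwise it uses $b_N^2\ge N^{2/3}/4$. Now apply \eqref{eq:sum}.

In the other cases, \eqref{eq:rep2} gives $\beta N^{1/3}R-b_N\le-(S_N+S_N')/2+V_N$. Before reweighting, the right side is distributed as $-S_N$. By H\"older's inequality,
\[
\langle e^{\theta(\beta N^{1/3}R-b_N)}\rangle^3\le C\,\E_ge^{-3\theta S_N}=C\exp\Big(-3\theta\Xi_N+\sum_{j\ge2}\phi(3\theta/\Delta_j^N)\Big).
\]
We conclude using \eqref{eq:sum}, $b_N\le\beta N^{1/3}q$ and $\beta\ge1/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
For (i), apply Proposition \ref{prop:exp} at $t'=t\sqrt{M_2(\gamma)/m_2(\hg)}$, for which $t'\Lambda=t\sqrt{N\omega}$. By Lemma \ref{lem:saddle} and \eqref{eq:mk},
\[
nA_3^2=\frac{nM_3(\gamma)^2}{NM_2(\gamma)^3}=1+o_\PP(1),\qquad nA_4=\frac{nM_4(\gamma)}{NM_2(\gamma)^2}=1+\beta^2+o_\PP(1).
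\]
Thus \eqref{eq:rate} equals
\[
\frac{t^2}2\,n\Big(\frac{M_2(\gamma)}{m_2(\hg)}-1\Big)-2\beta^2t^2-\frac{\omega t^4}4+o_\PP(1).
\]
This is tight by Lemma \ref{lem:saddle}, and Lemma \ref{lem:var} gives the stated limit.

The convergence in (ii) and (iii) follows from Proposition \ref{prop:limit}. The measure $\fP_b$ is not a point mass, because the independent sign $\varepsilon$ multiplies a positive variable. It is not Gaussian, because its tails are $O(e^{-c|x|^3})$ by Proposition \ref{prop:tail}.

If $b_N\not\to-\infty$, pass to a subsequence in case (ii) or (iii). Along regular sequences, $N^{1/3}R$ or $R/q$ then has a nondegenerate, non-Gaussian limit; in case (iii) it is uniform on $\{\pm1\}$. By the convergence of types theorem, no rescaling of $R$ tends to $\cN(0,1)$. \qed

\section{Comparison with Ising spins}
From now on $W$ is a GOE matrix and $q=o(N^{-2/9})$. Given the spectrum, the matrix $O$ of eigenvectors is Haar distributed. For a unit vector $v$ and fixed $K>0$, define
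\[
T=\frac1{\sqrt N}\sum_i(N^2v_i^4-3),\qquad\mu=2q^2\sqrt N,\qquad L=e^{-\mu T/24-\mu^2/48},\qquad\ell=\frac{\one\{|T|\le K\}}L,
\]
and let $p_K=\PP(|\cN(0,24)|\le K)$. When $v$ is the top eigenvector, \eqref{eq:ratio} says that $Z^{\Is}/(ZL)\to1$.

\subsection{The top eigenvector given one or two spin configurations}
Let $\sigma,\sigma'\in\{\pm1\}^N$ have overlap $r$, and let $v$ be a uniform unit vector. Put
\[
h_1(a)=\E\big[\ell\,\big|\,v\cdot\sigma=a\sqrt N\big],\qquad h_2(a,a',r)=\E\big[\ell^2\,\big|\,v\cdot\sigma=a\sqrt N,\ v\cdot\sigma'=a'\sqrt N\big].
\]
These do not otherwise depend on $\sigma,\sigma'$, since $T$ is invariant under signed permutations. Set
\begin{equation}\label{eq:xi}
\xi=N^{1/3}\big(|a^2-q|+|(a')^2-q|+\big||r|-q\big|\big).
\end{equation}

\begin{lemma}\label{lem:planted}
Without conditioning, $T\to\cN(0,24)$ in distribution. If $b_N\to\infty$, then $h_1(a)\to p_K$ uniformly for bounded $N^{1/3}|a^2-q|$, and there are $\epsilon_N\to0$ such that, for all $a,a',r$,
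\begin{equation}\label{eq:h2}
h_2(a,a',r)\le p_K\exp\big(-Nq^4/6+\epsilon_N(1+\xi)\big).
\end{equation}
\end{lemma}
\begin{proof}
We always have $\ell^2\le e^{C(1+Nq^4)}$. Since $1+Nq^4=o(N^{1/3}q)$, this proves \eqref{eq:h2} when $\xi>N^{1/3}q$. So we may assume $a^2,(a')^2,|r|\le2q$. Let $k\in\{1,2\}$ be the number of conditions. For $k=1$, read $\xi$ as $N^{1/3}|a^2-q|$ and omit $a'$ and $\sigma'$ below.

\emph{Step 1: the shift.} Let $E$ be the span of $\sigma,\sigma'$. Conditionally, $\sqrt Nv=y+\sqrt{1-s}\,z$, where $y\in E$ is fixed, $s=|y|^2/N$, and $z$ is uniform on the sphere of radius $\sqrt N$ in $E^\perp$. We have $y_i=a\sigma_i+a'\sigma_i'+O(q^{3/2})$. The vector $(y_i^3)$ also lies in $E$, so $\sum y_i^3z_i=0$. Expanding the fourth power gives
\begin{equation}\label{eq:T}
\sqrt N(T+\mu')=6(1-s)\sum y_i^2(z_i^2-1)+4(1-s)^{3/2}\sum y_iz_i^3+(1-s)^2\sum(z_i^4-3),
\end{equation}
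where
\[
\mu'=\frac{3Ns^2-\sum y_i^4}{\sqrt N}=2\sqrt N\big(a^4+(a')^4\big)+O(\sqrt Nq^3).
\]
Thus $-1\le\mu'\le C\mu$ and, since $N^{2/3}q^3\to0$,
\begin{equation}\label{eq:d}
d:=(1+\mu)|\mu'-k\mu|\le C(1+\mu)(N^{1/6}q\,\xi+\sqrt Nq^3)=o(1)(1+\xi).
\end{equation}

\emph{Step 2: reduction to independent variables.} Our assumption on $q$ gives $\mu=o(N^{1/18})$ and $(1+\mu)^2\sqrt q\to0$. So we can choose $x=x_N\le N^{1/12}$ with
\[
x/(1+\mu)\to\infty,\qquad(1+\mu)\big(x\sqrt q+x^2/\sqrt N\big)\to0 .
\]
Let $g$ be a standard Gaussian vector in $\mathbb R^N$. For a fixed polynomial $P$ of degree at most $4$ and bounded coefficients $c_i$, truncation at $|g_i|\le N^{1/10}$ and Bernstein's inequality give
\[
\sum_ic_i\big(P(g_i)-\E P(g_i)\big)=O(x\sqrt N)\quad\text{with probability at least }1-Ce^{-cx^2}.
\]
We work on the event where this holds for the finitely many such sums below. Realize $z$ as $(1+\eta)(g-e)$, where $e$ is the projection of $g$ on $E$. Then $e$ is a combination of $\sigma,\sigma'$ with coefficients $O(x/\sqrt N)$, and $\eta=-\frac1{2N}\sum(g_i^2-1)+O(x^2/N)$. In particular $|z_i-g_i|\le C(1+|g_i|)x/\sqrt N$. As $\sum g_i^4\le CN$, the first two sums in \eqref{eq:T} are $O(x\sqrt{qN})$. Also,
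\[
\sum z_i^4=(1+4\eta)\sum g_i^4-4(1+\eta)\sum e_ig_i^3+O(x^2)=\sum g_i^4-6\sum(g_i^2-1)+O(x^2).
\]
Hence
\begin{equation}\label{eq:T0}
T=T_0-\mu'+O\big(x\sqrt q+x^2/\sqrt N\big),\qquad T_0=\frac1{\sqrt N}\sum_i(g_i^4-6g_i^2+3).
\end{equation}
The summands have mean $0$ and variance $24$. The same computation with $E=\{0\}$ proves the first assertion of the lemma.

\emph{Step 3: moderate deviations.} We use Linnik's theorem \cite[Chapter 9]{IL} in the following form. If $X_i$ are i.i.d.\ with mean $0$, variance $1$ and $\E\exp|X_1|^{1/3}<\infty$, then
\[
\PP\Big(\sum_{i\le N}X_i>u\sqrt N\Big)=(1+o(1))\,\PP(\cN(0,1)>u)\quad\text{uniformly for }u\le N^{1/12}.
\]
This applies to $T_0/\sqrt{24}$. The error in \eqref{eq:T0} is $o(1/(1+\mu))$, and the exceptional probability is $o(e^{-C(1+\mu)^2})$ for every $C$. So, writing $\mathsf n$ for the density of $\cN(0,24)$, we have under the conditional law, uniformly for $|\tau|\le K$,
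\begin{equation}\label{eq:md}
\PP(T>\tau)=(1+o(1))\int_\tau^\infty\mathsf n(u+\mu')\,\dd u .
\end{equation}
The integral is at most $C\mathsf n(\tau+\mu')/(1+\mu'_+)\le C(1+d)\,\mathsf n(\tau+\mu')/(1+\mu)$.

Integrate by parts on $[-K,K]$ to express $h_k=\E[L^{-k};|T|\le K]$ through $\PP(T>\tau)$, and insert \eqref{eq:md}. The logarithmic derivative of $L(\tau)^{-k}$ is $k\mu/24$, so
\[
h_k=\int_{-K}^K\frac{\mathsf n(\tau+\mu')}{L(\tau)^k}\,\dd\tau+o(1)(1+d)\sup_{|\tau|\le K}\frac{\mathsf n(\tau+\mu')}{L(\tau)^k}.
\]
For $|\tau|\le K$, the integrand equals $\mathsf n(\tau)\exp\big(-k(k-1)\mu^2/48+O(d)\big)$. Since $\mu^2/24=Nq^4/6$, both remaining claims follow from \eqref{eq:d}.
\end{proof}

\subsection{Pairs on the cube and on the sphere}
Let $\pi(r)$ be the probability that two uniform points of the cube have overlap $r$. Let $\rho(r)\propto(1-r^2)^{(N-3)/2}$ be the corresponding density for the sphere. Let $U_r$ be the rotation invariant law on pairs of points of the sphere with overlap $r$. Consider the measures
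\[
\nu=\frac{e^{\beta H(\sigma)+\beta H(\sigma')}}{Z^2}\int\rho(r)U_r\,\dd r,\qquad\tilde\nu=\frac{e^{\beta H(\sigma)+\beta H(\sigma')}}{Z^2}\sum_r\pi(r)U_r .
\]
The first is the law of two spherical replicas. In the eigenbasis, both depend only on the spectrum. We regard \eqref{eq:xi} as a function of the pair, with $a=v\cdot\sigma/\sqrt N$, $a'=v\cdot\sigma'/\sqrt N$ and $r=R$, where $v$ is the top eigenvector.

\begin{lemma}\label{lem:pairs}
Fix $0<r_0\le1/4$, and let $B(r)=\exp\big(Nr^4/6+C_0(Nr^6+|r|+1/N)\big)$ for a large absolute constant $C_0$. Let $f\ge0$ be a nondecreasing function of $|R|$, and let $\psi\ge0$ be nondecreasing. If $\|W\|$ is bounded, then
\begin{align}
\tilde\nu\big(f;\,|R|\le r_0\big)&\le\nu\big(fB(R);\,|R|\le2r_0\big),\label{eq:cmp1}\\
\tilde\nu\big(f\psi(\xi);\,|R|\le r_0\big)&\le C\,\nu\big(fB(R)\psi(\xi+1);\,|R|\le2r_0\big).\label{eq:cmp2}
\end{align}
Moreover, with probability tending to one,
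\begin{equation}\label{eq:cmp3}
\tilde\nu(|R|>r_0)\le e^{-Nr_0^4/24}.
\end{equation}
\end{lemma}
\begin{proof}
To a possible overlap $r$ on the cube, with $|r|\le r_0$, attach the interval $I_r=[r,r+2/N]$ if $r\ge0$, and $I_r=[r-2/N,r]$ otherwise. These intervals have disjoint interiors. The rate functions of $\pi$ and $\rho$ are $r^2/2+r^4/12+O(r^6)$ and $r^2/2+r^4/4+O(r^6)$, and Stirling's formula gives
\begin{equation}\label{eq:stirling}
\pi(r)\le\frac2N\rho(r')B(r')\qquad\text{for }r'\in I_r .
\end{equation}
A pair with law $U_r$ can be written $\sqrt{N/2}\,(\sqrt{1+r}\,e\pm\sqrt{1-r}\,e')$, where $(e,e')$ is a uniform orthonormal pair. Then
\[
H(\sigma)+H(\sigma')=\tfrac N2\big((1+r)\,e\cdot We+(1-r)\,e'\cdot We'\big).
\]
So $\int e^{\beta H(\sigma)+\beta H(\sigma')}\dd U_r$ is even and convex in $r$, hence nondecreasing in $|r|$. Averaging \eqref{eq:stirling} over $I_r$ and summing gives \eqref{eq:cmp1}. For fixed $(e,e')$, moving $r$ to $r'\in I_r$ changes $H(\sigma)+H(\sigma')$ by at most $2\|W\|$, and $\xi$ by $O(N^{-2/3})$. This gives \eqref{eq:cmp2}.

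For the last claim, $\pi(r)\le e^{-N(r^2/2+r^4/12)}$ for all $r$, so
\[
\E\big[Z^2\tilde\nu(|R|>r_0)\big]=\sum_{|r|>r_0}\pi(r)e^{N\beta^2(1+r^2)/2}\le e^{N(\beta^2/2-r_0^4/12+o(1))}.
\]
For fixed $\beta<1$, $N^{-1}\log Z\to\beta^2/4$ in probability \cite{BL}. Since $N^{-1}\log Z$ is $\|W\|/2$-Lipschitz in $\beta$, we have $\log Z=N\beta^2/4+o_\PP(N)$ whenever $\beta\le1+o(1)$. Markov's inequality gives \eqref{eq:cmp3}.
\end{proof}

\section{Proof of Theorem \ref{thm:ising}}
Passing to subsequences as in Section \ref{sec:regular}, we may assume that one of (i)--(iii) holds. We may also fix a regular sequence of spectra for which \eqref{eq:cmp3} holds eventually, for every rational $r_0\in(0,1/4]$. Only $O$ remains random. Fix $t\ge0$, and let $f(r)$ be
\[
\cosh(t\sqrt{N\omega}\,r),\qquad\cosh(tN^{1/3}r),\qquad2e^{-tb_N}\cosh(t\beta N^{1/3}r)
\]
in the three cases respectively. By Propositions \ref{prop:exp} and \ref{prop:tail}, $\langle f^4\rangle\le C$, where $f$ stands for $f(R)$. The Taylor coefficients of $f$ are nonnegative, so
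\[
\|G\|_f^2=\iint f(\sigma\cdot\sigma'/N)\,\dd G(\sigma)\,\dd G(\sigma')
\]
defines a seminorm on signed measures. Let $G$ now be the spherical Gibbs measure, and let $\tilde G$ be $Z^{\Is}/Z$ times the Ising Gibbs measure. We will show that
\begin{equation}\label{eq:goal}
\|L^{-1}\tilde G-G\|_f\to0\quad\text{in probability.}
\end{equation}

Consider case (iii). For fixed points $\sigma,\sigma'$ of the cube with overlap $r$, the pair $(O^{\mathsf T}\sigma,O^{\mathsf T}\sigma')$ has law $U_r$ and determines $H(\sigma)$ and $H(\sigma')$. Given this pair, $v$ is uniform subject to its inner products with $\sigma$ and $\sigma'$. The analogous statement holds for a single point. Expanding the square, we obtain
\begin{equation}\label{eq:square}
\E_O\big\|\ell\,\tilde G-\one\{|T|\le K\}G\big\|_f^2=\tilde\nu(fh_2)-2\langle fh_1(a)\rangle+\PP(|T|\le K)\langle f\rangle .
\end{equation}
In the representation of Lemma \ref{lem:rep2}, $\xi\le2|S_N|+2|S_N'|+|V_N|$. By \eqref{eq:expmom}, the bound on $D_N$ and H\"older's inequality,
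\begin{equation}\label{eq:ximom}
\langle e^{c\xi}\rangle\le C\quad\text{for some }c>0 .
\end{equation}
Since $h_1\ge0$, Lemma \ref{lem:planted} gives $\langle fh_1(a)\rangle\ge p_K\langle f\rangle-o(1)$. The last term of \eqref{eq:square} is $p_K\langle f\rangle+o(1)$.

For the first term, we have $fh_2\le e^{o(N)}$, so the region $|R|>r_0$ contributes $o(1)$ by \eqref{eq:cmp3}. Put $\bar B=e^{-Nq^4/6}B(R)\one\{|R|\le2r_0\}$. In \eqref{eq:h2}, write $e^{\epsilon_N(1+\xi)}=1+\psi(\xi)$, and apply \eqref{eq:cmp1} and \eqref{eq:cmp2} to the two parts. This gives
\begin{equation}\label{eq:first}
\tilde\nu(fh_2)\le p_K\langle f\bar B\rangle+C\big\langle f\bar B\,(e^{\epsilon_N(2+\xi)}-1)\big\rangle+o(1).
\end{equation}
Let $X=(|R|-q)_+$. Since $R^4-q^4\le C(q^3X+X^4)$ and $N^{2/3}q^3\to0$,
\[
\bar B\le\exp\big(o(1)(1+N^{1/3}X)+CNX^4\big)\one\{X\le2r_0\},
\]
with $C$ independent of $r_0$. By Proposition \ref{prop:tail}, $X$ has tail $Ce^{-cNx^3}$. So for $r_0$ small enough, $\langle\bar B^4\rangle\le C$, and $(\bar B-1)_+\to0$ in Gibbs probability. H\"older's inequality and \eqref{eq:ximom} now bound \eqref{eq:first} by $p_K\langle f\rangle+o(1)$. Hence the nonnegative quantity \eqref{eq:square} tends to zero. Letting $K\to\infty$ proves \eqref{eq:goal}.

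In cases (i) and (ii), $\mu\to0$, so $L\to1$ in probability and no reweighting is needed. The same estimates give
\[
\E_O\|\tilde G-G\|_f^2=\tilde\nu(f)-\langle f\rangle\le e^{Nq^4/6}\langle f\bar B\rangle-\langle f\rangle+o(1)\le o(1).
\]

Taking $t=0$ in \eqref{eq:goal} gives $Z^{\Is}/(ZL)\to1$, which is \eqref{eq:ratio}. The limit at $\beta=1+cN^{-1/4}$ follows from $T\to\cN(0,24)$. For general $t$, we have $\|G\|_f^2=\langle f\rangle$ and $\|L^{-1}\tilde G\|_f^2=(Z^{\Is}/(ZL))^2\langle f\rangle^{\Is}$. Therefore $\langle f\rangle^{\Is}-\langle f\rangle\to0$ in probability.

In cases (i) and (ii), these averages are the Laplace transforms of the rescaled overlaps, by symmetry. In case (iii) and for $t>0$, they are within $e^{-tb_N}$ of the Laplace transforms of $\beta N^{1/3}(|R|-q)$. The spherical transforms converge to that of the limit law, by Propositions \ref{prop:exp}, \ref{prop:limit} and \ref{prop:tail}. Along a further subsequence, the Ising transforms thus converge to it almost surely for all rational $t>0$. Weight the Ising laws by $e^x$ and apply the continuity theorem for Laplace transforms. The weighted laws converge weakly, so the original laws converge vaguely. Their limit is a probability measure, so they converge weakly. \qed

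\end{document}
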